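\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Fractional Monge-Amp\`ere and Hessian equations]{Interior regularity for fractional Monge-Amp\`ere and Hessian equations: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cordes-Nirenberg and Schauder type estimates for the fractional Monge-Amp\`ere equation, whose kernels deform with no bound on their eccentricity, and for the fractional $k$-Hessian equations, for all orders $\sigma\in(0,2)$ and all $2\le k\le n$. We assume that, outside a compact subset of the domain, the second differences of the solution are bounded from above at some order $\gamma>\sigma(1-1/k)$. If the right-hand side is positive and continuous, the solution is then of class $C^\beta$ for every $\beta<\sigma$. If the right-hand side is also H\"older continuous, the solution is classical. An example of Pogorelov type shows that the exponent $\sigma(1-1/k)$ is sharp, even in the plane.
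\end{abstract}

\maketitle

\section{Introduction}

The fully nonlinear integro-differential equation
\begin{equation}\label{MAIN}
\F_k[u](x):=\inf_{A\in\M_k}L_Au(x)=f(x),\qquad x\in\Omega\subset\R^n,
\end{equation}
where $\sigma\in(0,2)$, $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$ and
\begin{equation}\label{LA}
L_Au(x):=\frac{c_{n,\sigma}}{\sqrt{\det A}}\int_{\R^n}\frac{\delta(u,x,y)}{(A^{-1}y\cdot y)^{\frac{n+\sigma}{2}}}\,dy,
\end{equation}
is the Bellman equation of a jump process whose controller may reshape the distribution of the jumps at every instant. The admissible shapes are the positive definite matrices
$$
\M_k:=\big\{D(S_k^{1/k})(B):\ B\in\Gamma_k\big\},\qquad 2\le k\le n.
$$
Here $S_k(B)$ is the $k$-th elementary symmetric function of the eigenvalues of the symmetric matrix $B$, and $\Gamma_k=\{S_1>0,\dots,S_k>0\}$. In particular, $\M_n=\{A>0:\det A=n^{-n}\}$, and $\F_n$ is, up to a constant, the fractional Monge-Amp\`ere operator of Caffarelli and Charro \cite{CC}. For $k<n$ one obtains the fractional $k$-Hessian operators of Wu \cite{Wu}.

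The level sets of the kernels in \eqref{LA} can be arbitrarily eccentric, and their shape is selected by the unknown. The basic question is whether they do degenerate when $f>0$. In this paper we show that the answer is governed by the exponent
$$
\gamma_k:=\sigma\Big(1-\frac1k\Big).
$$
Suppose that, for some $\gamma\in(\gamma_k,\sigma)$, a viscosity solution $u$ grows at most like $|x|^\gamma$ and satisfies
\begin{equation}\label{ONESIDED}
\delta(u,x,h)\le K|h|^\gamma
\end{equation}
for all $h$ and all $x\in\R^n$ \emph{outside a compact subset of} $\Omega$. On that compact set we ask only for continuity. Our main result (Theorem \ref{MAINTHM}) states that, if $f$ is positive and continuous, then
$$
u\in C^\beta_{loc}(\Omega)\qquad\text{for every }\beta<\sigma.
$$
The estimate is of Cordes-Nirenberg type: it requires only that the local oscillation of $\log f$ lie below a constant $\eta(n,\sigma,\beta)$. For $\sigma>1$ it gives $C^{1,\alpha_0}$ regularity for all $\alpha_0<\sigma-1$. If $f$ is H\"older continuous, with any exponent, then \eqref{MAIN} is locally uniformly elliptic at $u$, and $u$ is a classical solution. The constant $K$ in \eqref{ONESIDED} may be replaced by a weight that is integrable along lines, which leaves room for the boundary behaviour $\dist(x,\partial\Omega)^{\sigma/2}$.

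The threshold is sharp. For all $n$, $k$ and $\sigma$, Theorem \ref{EXAMPLE} provides a solution, with $f$ positive and Lipschitz, which satisfies \eqref{ONESIDED} everywhere with $\gamma=\gamma_k$ and is not of class $C^\beta$ for any $\beta>\gamma_k$.

The regularity theory for uniformly elliptic nonlocal equations is due to Caffarelli and Silvestre \cite{CS1,CS2,CS3}. It was extended to rough kernels by Kriventsov \cite{Kr} and Serra \cite{Se}, and Schauder estimates were obtained in \cite{JX,Se}. Fern\'andez-Real and Ros-Oton \cite{FR} proved Cordes-Nirenberg and Schauder estimates for linear equations with singular, but uniformly nondegenerate, kernels. Kernels that deform like the sections of a given solution $\phi$ of a Monge-Amp\`ere equation were introduced by Caffarelli, Teymurazyan and Urbano \cite{CTU}. Our starting point is the Cordes-Nirenberg theorem of dos Prazeres, Sobral and Urbano \cite{PSU} for Isaacs equations with such kernels. There $\phi$ is of class $C^2$, so that at small scales the kernels settle on the single ellipsoid determined by $D^2\phi(0)$. In \eqref{MAIN}, the fact that the deformation stops is what has to be proved.

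Caffarelli and Charro \cite{CC} proved it for $k=n$ and $\sigma>1$, for solutions that are Lipschitz and semiconcave in the whole of $\R^n$. They obtained these two properties, for entire solutions with regular data, from the comparison principle. The same scheme was used for an obstacle problem in \cite{JS}, and for $k=2$ in \cite{Wu}. More recently, Charro, Gonz\'alez and Soria-Carro \cite{CGS} established uniform ellipticity for a nonlocal $2$-Hessian equation by a geometric method. Semiconcavity is a bound beyond the order of the equation, whereas \eqref{ONESIDED} lies below it. For $2<k<n$ our conclusion is, to our knowledge, new even for semiconcave solutions.

In the second order case, Pogorelov \cite{Po} found singular solutions of the Monge-Amp\`ere equation of class $C^{1,1-2/n}$ when $n\ge3$, and Urbas \cite{U2} extended the example to the $k$-Hessian equations with $k\ge3$. For the Monge-Amp\`ere equation, any better regularity of the boundary data excludes singularities, by the work of Urbas \cite{U1} and Caffarelli \cite{C1}. Continuous and H\"older right-hand sides were treated by Caffarelli in \cite{C2}. Our theorems are nonlocal counterparts of these results, with the difference that singular solutions now exist already for $k=n=2$.

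The main difficulty is that solutions of \eqref{MAIN} need not be convex, so there are no sections to normalize. We work instead with the mollification $u_r$, which is a subsolution by concavity. If $A$ is very eccentric, replacing it by $A+\varepsilon I$ increases its determinant by a definite factor but changes $L_Au_r$ only slightly. Hence $u_r-u$ is a strict subsolution for such matrices. If $A$ is not very eccentric, its jumps average the second differences of $u$ at scale $r$, which makes them small. We combine the two effects at one maximum point. Together they produce a gain of order $r^{\gamma_k}$, while localization costs $r^\gamma$.

The use of averages of a solution of a concave equation as subsolutions is classical; see \cite{CS3} in the nonlocal setting. The difference $u_r-u$ is a standard tool for the complex Monge-Amp\`ere equation \cite{BD,Ko}, and localizing by means of an admissible function minus the solution goes back to \cite{CW,Po}. Lemma \ref{INFLATE} is a quantitative version, with a different proof, of the observation in \cite{CC} that an upper bound on second differences rules out eccentric kernels. Our constants are not uniform as $\sigma\to2$, and we do not study regularity up to the boundary.

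Section \ref{S2} contains the definitions, the main assumption and some preliminary facts. In section \ref{S3} we study the mollified solution and prove the key lemma, which is iterated in section \ref{S4} to obtain the main theorem. The singular solution is constructed in section \ref{S5}.

\section{Preliminaries, definitions and the main assumption}\label{S2}

Throughout, $s:=\sigma/2$, $|A|$ is the operator norm of $A$, and $\lambda(A)$ is its smallest eigenvalue. We begin with an algebraic lemma. For $A\in\M_k$ and $\varepsilon>0$, set
$$
\mu(A,\varepsilon):=\inf\big\{\tr((A+\varepsilon I)B):\ B\in\Gamma_k,\ S_k(B)=1\big\}.
$$
When $k=n$, this is $n\det(A+\varepsilon I)^{1/n}$.

\begin{lema}\label{ALG}
There are constants $c,C>0$, depending only on $n$, such that for $A\in\M_k$, $\varepsilon>0$ and $\mu=\mu(A,\varepsilon)$:
\begin{itemize}
\item[(a)] $|A|\ge c$ and $\lambda(A)\ge c|A|^{1-k}$;
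\item[(b)] $\mu$ is continuous in $\varepsilon$, $1\le\mu\le C(|A|+\varepsilon)$ and $(A+\varepsilon I)/\mu\in\M_k$;
\item[(c)] $\mu\ge c|A|^{1/k}\varepsilon^{1-1/k}$;
\item[(d)] if $\lambda(A)\le\varepsilon$, then $\mu\ge1+c$.
\end{itemize}
\end{lema}

\begin{proof}
We use the following standard facts (see \cite{CNS,CW}). The cone $\Gamma_k$ is the component of $\{S_k>0\}$ containing $I$, and $S_k^{1/k}$ is concave on it. Consequently, $\tr(AB)\ge S_k(B)^{1/k}$ for $A\in\M_k$ and $B\in\Gamma_k$, with equality if $A=D(S_k^{1/k})(B)$. If $b$ is the vector of eigenvalues of $B\in\Gamma_k$, and $(b|i)$ is obtained by deleting $b_i$, then $S_j(b|i)>0$ for $j\le k-1$.

Let $B\in\Gamma_k$ with $S_k(B)=1$. Since $S_1(B),S_2(B)>0$, we have $c\le|B|\le\tr B$. The matrix $A_B:=D(S_k^{1/k})(B)$ has eigenvalues $S_{k-1}(b|i)/k$, and its trace is a multiple of $S_{k-1}(B)$. Newton's inequalities give
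$$
1=b_iS_{k-1}(b|i)+S_k(b|i)\le C|B|S_{k-1}(b|i)
$$
and $S_{k-1}(B)^{k-1}\ge cS_1(B)S_k(B)^{k-2}$. Therefore
\begin{equation}\label{AB}
\lambda(A_B)\ge c/|B|,\qquad |A_B|^{k-1}\ge c|B|,
\end{equation}
and (a) follows.

The function $\mu$ is concave in $\varepsilon$, hence continuous, and the upper bound in (b) is obtained by taking for $B$ a multiple of $I$. As $\tr((A+\varepsilon I)B)\ge1+\varepsilon|B|$, the infimum is attained at some $B$, and $\mu\ge1+\varepsilon|B|$. By the Lagrange multiplier rule, $A+\varepsilon I=\mu A_B$. This proves (b). If $\lambda(A)\le\varepsilon$, then \eqref{AB} gives $2\varepsilon\ge c\mu/|B|\ge c/|B|$, which proves (d).

Finally, $|S_k(B-tI)-1|\le Ct(|B|+t)^{k-1}<1$ for $0\le t\le c|B|^{1-k}$. For these $t$ we have $B-tI\in\Gamma_k$, and so $\tr(AB)\ge t\tr A$. Thus $\mu\ge c|B|^{1-k}|A|+\varepsilon|B|$, and (c) follows from Young's inequality.
\end{proof}

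We call a Borel function $w:\R^n\to\R$ \emph{moderate} if $|w(x)|\le C(1+|x|)^p$ for some $C$ and some $p<\sigma$. Let $\xi$ be a standard Gaussian vector in $\R^n$. For $A\ge0$, set $Y:=A^{1/2}\xi$ and $P_Aw(x):=\E\,w(x+Y)$, so that $P_{A+A'}=P_AP_{A'}$. The kernel in \eqref{LA} is a superposition of Gaussians, and we fix $c_{n,\sigma}$ so that
\begin{equation}\label{SUB}
L_Aw(x)=\int_0^\infty\frac{P_{tA}w(x)-w(x)}{t^{1+s}}\,dt
=\E\left[|Y|^\sigma\int_0^\infty\frac{\delta(w,x,tY/|Y|)}{t^{1+\sigma}}\,dt\right].
\end{equation}
The second equality is a change of variables in $t$. Formula \eqref{SUB} also defines $L_A$ for degenerate matrices, and shows that $L_{tA}=t^sL_A$. In the same way, for $w\ge0$ and $q>0$,
\begin{equation}\label{POLAR}
\int_0^\infty\frac{P_{tA}w(x)}{t^{1+q/2}}\,dt
=2\,\E\left[|Y|^q\int_0^\infty\frac{w(x+tY/|Y|)}{t^{1+q}}\,dt\right].
\end{equation}
Note that $\E|Y|^q$ is comparable to $|A|^{q/2}$, with constants depending only on $n$ and $q$.

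\begin{definition}[Viscosity solution]
Let $\Omega$ be open and $f\in C(\Omega)$. A moderate function $u\in C(\R^n)$ is a viscosity subsolution of \eqref{MAIN} if the following holds. Whenever $U\subset\Omega$ is a bounded neighbourhood of $x_0$, and $\varphi\in C^2(\overline U)$ satisfies $\varphi(x_0)=u(x_0)$ and $\varphi>u$ in $U\setminus\{x_0\}$, the function
$$
\varphi^U:=\varphi\one_U+u\one_{\R^n\setminus U}
$$
satisfies $\F_k[\varphi^U](x_0)\ge f(x_0)$. Supersolutions are defined by reversing both inequalities, and a solution has both properties.
\end{definition}

\begin{proposition}\label{VISC}
Let $u$ be a viscosity solution of \eqref{MAIN}.
\begin{itemize}
\item[(a)] If $\chi$ is a smooth probability density supported in $\overline B_r$ and $\overline B_r(x)\subset\Omega$, then $L_A(\chi*u)(x)\ge\chi*f(x)$ for every $A\in\M_k$.
\item[(b)] Let $\varphi$ be moderate and of class $C^2$ near $x_0\in\Omega$, with $\varphi\le u$ in $\R^n$ and $\varphi(x_0)=u(x_0)$. For every $\iota>0$ there is $A\in\M_k$ such that
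$$
L_A\varphi(x_0)+L_A\big[(u-\varphi-\iota)_+\big](x_0)\le f(x_0)+\iota|A|^s.
$$
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix $A$. Then $u$ is a viscosity subsolution of $L_Au=f$, and in suitable coordinates $-L_A$ is a multiple of the fractional Laplacian. The sup-convolutions $u^\epsilon(x)=\sup_z\{u(z)-|x-z|^2/\epsilon\}$ are semiconvex, obey a common growth bound and converge to $u$ locally uniformly. On compact subsets of $\Omega$ they satisfy $L_Au^\epsilon\ge f-o(1)$ in the viscosity sense, hence pointwise almost everywhere (see \cite[Sections 3 and 5]{CS1}). Since $\delta(u^\epsilon,x,y)\ge-2|y|^2/\epsilon$, Tonelli's theorem gives $L_A(\chi*u^\epsilon)=\chi*L_Au^\epsilon$. It remains to let $\epsilon\to0$.

(b) Let $U$ be a small ball centred at $x_0$ in which $u-\varphi<\iota$, and use $\varphi-\iota'|x-x_0|^2$ as a test function in $U$. Its extension by $u$ lies above
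$$
\varphi+(u-\varphi-\iota)_+-\iota'\min\{|x-x_0|^2,1\},
$$
with equality at $x_0$. So, for some $A\in\M_k$, the left-hand side in (b) is at most $f(x_0)+\iota'+C\iota'|A|^s$. As $|A|\ge c$, it suffices to take $\iota'$ small.
\end{proof}

We can now state the assumption on the solution.

\medskip

\noindent{\bf [A1]} There exist $\gamma\in(\gamma_k,\sigma)$, a nonempty compact set $Z\subset\Omega$ and a Borel function $W:\R^n\to[0,\infty]$ such that $(1+|x|)^{-\gamma}u(x)$ is bounded,
$$
\delta(u,x,h)\le W(x)|h|^\gamma\qquad\text{for all }x\in\R^n\setminus Z,\ h\in\R^n,
$$
and the function
$$
W^*(x):=W(x)+\sup_{|e|=1}\int_0^\infty\frac{W(x+te)}{(1+t)^{1+\sigma-\gamma}}\,dt
$$
is locally bounded in $\Omega$.

\medskip

A constant $W$ gives \eqref{ONESIDED}. This covers bounded functions in $C^\gamma(\R^n)$ and, when $\sigma>1$, the Lipschitz semiconcave functions of \cite{CC}. If $\sigma<k/(k-1)$, which is always the case for $k=2$, it covers all bounded Lipschitz functions. In $\Omega=B_1$, the function $u=-(1-|x|^2)_+^s$ satisfies [A1] with $W=C+C\big|1-|x|\big|^{s-\gamma}$.

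The set $Z$ can be enlarged to any compact subset of $\Omega$, so it is enough to prove estimates near $Z$. Write $Z_R:=\{x:\dist(x,Z)\le R\}$. From now on, unless otherwise stated, $f\in C(\Omega)$ is positive and $u$ is a viscosity solution of \eqref{MAIN} satisfying [A1]. We fix $d\in(0,1]$ and $K\ge1$ such that $Z_{4d}\subset\Omega$ and
$$
|u(x)|\le K(1+|x|)^\gamma\ \text{ in }\R^n,\qquad W^*\le K,\quad K^{-1}\le f\le K\ \text{ in }Z_{4d}.
$$
We refer to $n,k,\sigma,\gamma,K,d$ and $Z$ as \emph{the data}. Given $\beta\in[\gamma,\sigma)$, the letters $c,C$ denote positive constants depending only on $n,\sigma$ and $\beta$. The constants $\bar c,\bar C$ may also depend on the data.

\begin{proposition}\label{TAIL}
For $x\in Z_{3d}$, $0<\rho\le d$, $q\in\{\sigma-\gamma,\sigma\}$ and $A>0$,
$$
\int_0^\infty\frac{P_{tA}\big[W\one_{\R^n\setminus B_\rho(x)}\big](x)}{t^{1+q/2}}\,dt\le\bar C\rho^{-\sigma}|A|^{q/2}.
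$$
\end{proposition}

\begin{proof}
Let $|e|=1$. For $t\le d$ we have $W(x+te)\le K$, and for $t\ge d$ we have $t^{-1-q}\le\bar C(1+t)^{\gamma-1-\sigma}$. Hence $\int_\rho^\infty W(x+te)t^{-1-q}dt\le\bar C\rho^{-\sigma}$, and we conclude by \eqref{POLAR}.
\end{proof}

\section{Approximation results}\label{S3}

Fix a smooth even probability density $\psi$ supported in $B_1$, and set $\psi_r=r^{-n}\psi(\cdot/r)$ and $u_r=\psi_r*u$. We first show that an upper bound on second differences controls this approximation from both sides.

\begin{lema}\label{TWOSIDED}
Let $\beta\in[\gamma,\sigma)$, $x\in Z_{3d}$, $0<r\le d$ and $N\ge\bar C$. Assume that
\begin{equation}\label{HYP}
\delta(u,x,y)\le N\max\{|y|,r\}^\beta\qquad\text{for all }y\in\R^n.
\end{equation}
Then
$$
|u_r(x)-u(x)|+r^2|D^2u_r(x)|+r^2|D^2P_{r^2I}u(x)|\le CNr^\beta.
$$
\end{lema}

\begin{proof}
A multiple of $I$ belongs to $\M_k$. By Proposition \ref{VISC}(a), the mollifications of $u$ are therefore subharmonic for the fractional Laplacian on compact subsets of $\Omega$. The Poisson formula for the ball \cite[Chapter I]{La} gives, in the limit,
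$$
\int_{|y|>t}\delta(u,x,y)\,\frac{t^\sigma\,dy}{(|y|^2-t^2)^s|y|^n}\ge0\qquad\text{for }0<t\le d.
$$
Since $\beta<\sigma$, the positive part of $\delta$ contributes at most $CN\max\{t,r\}^\beta$ to this integral, and so does the negative part. It follows that
$$
t^{-n}\int_{B_{2t}\setminus B_t}|\delta(u,x,y)|\,dy\le CN\max\{t,r\}^\beta.
$$
The same bound holds for $t>d$, by the growth of $u$ and because $N\ge\bar C$. Now, for an even, smooth, rapidly decreasing probability density $\chi$,
$$
\chi*u(x)-u(x)=\frac12\int\delta(u,x,y)\chi(y)\,dy,\qquad
D^2(\chi*u)(x)=\frac12\int\delta(u,x,y)D^2\chi(y)\,dy.
$$
We apply this to $\psi_r$ and to the Gaussian of covariance $r^2I$, and sum over dyadic annuli.
\end{proof}

The next lemma improves the inequality $L_Au_r\ge\psi_r*f$ by comparing $A$ with $A+\varepsilon I$.

\begin{lema}\label{INFLATE}
Let $0<r\le\rho$, $R\ge0$, $R+3\rho\le3d$ and $x_0\in Z_{R+\rho}$. Assume that $\delta(u_r,z,y)\le\omega(|y|)$ for all $z\in Z_{R+2\rho}$ and $y\in\R^n$, where $\omega\ge0$ and
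$$
J:=\int_0^\infty\omega(t)t^{-1-\sigma}dt<\infty.
$$
Then, for all $A\in\M_k$ and $\varepsilon>0$,
$$
L_Au_r(x_0)\ge\mu(A,\varepsilon)^s\,\psi_r*f(x_0)-CJ\varepsilon^s-\bar C\rho^{-\sigma}\varepsilon^{\gamma/2}|A|^{(\sigma-\gamma)/2}.
$$
\end{lema}

\begin{proof}
By Lemma \ref{ALG}(b) and Proposition \ref{VISC}(a),
$$
L_{A+\varepsilon I}u_r(x_0)\ge\mu(A,\varepsilon)^s\,\psi_r*f(x_0).
$$
On the other hand, by \eqref{SUB},
\begin{equation}\label{DIFF}
L_{A+\varepsilon I}u_r(x_0)-L_Au_r(x_0)=\int_0^\infty\frac{P_{tA}\big[P_{t\varepsilon I}u_r-u_r\big](x_0)}{t^{1+s}}\,dt.
\end{equation}
If $z\notin Z_{R+2\rho}$, then $|z-x_0|>\rho$ and $B_r(z)$ does not meet $Z$, so that $\delta(u_r,z,y)\le|y|^\gamma\,\psi_r*W(z)$. Thus, in the whole of $\R^n$,
$$
P_{t\varepsilon I}u_r-u_r\le\E\,\omega\big(\sqrt{t\varepsilon}\,|\xi|\big)+\bar C(t\varepsilon)^{\gamma/2}(\psi_r*W)\one_{\R^n\setminus B_\rho(x_0)}.
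$$
The first term contributes $CJ\varepsilon^s$ to \eqref{DIFF}. For the second, we apply Proposition \ref{TAIL} with $q=\sigma-\gamma$ at the points $x_0-p$, $|p|\le r$, and integrate against $\psi_r(p)\,dp$.
\end{proof}

We come to the key lemma. It states that, over a certain range of scales, second differences decay quadratically. Set
$$
\nu:=1-\frac{k(\sigma-\gamma)}{\sigma}=\frac{k(\gamma-\gamma_k)}{\sigma}\in(0,1).
$$

\begin{lema}\label{KEY}
Let $\beta\in[\gamma,\sigma)$. There exist $c_0,C_0>0$, depending only on $n,\sigma,\beta$, and $C_*\ge1$, depending also on the data, with the following property. Let $0<r\le\rho$, $R\ge0$, $R+3\rho\le3d$, $\tau\in(0,1]$ and $N\ge C_*$. Assume that
\begin{itemize}
\item[(i)] $C_*r^{\nu(\sigma-\beta)}\le\rho^2$ and $C_*r^{\gamma-\gamma_k}\le\tau\rho^2$;
\item[(ii)] $f(z)\ge(1-c_0\tau)f(x)$ whenever $x,z\in Z_{4d}$ and $|x-z|\le r$;
\item[(iii)] \eqref{HYP} holds at every $x\in Z_{R+3\rho}$.
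\end{itemize}
Then
$$
\delta(u,x,h)\le C_0\tau Nr^\beta\qquad\text{for }x\in Z_R,\ |h|\le\sqrt\tau\,r.
$$
\end{lema}

\begin{proof}
Set $\Lambda:=Nr^{\beta-\sigma}$ and $D:=Nr^\beta=\Lambda r^\sigma$. By (i), we have $r^2\le\tau\rho^2$ and $\Lambda^\nu\ge C_*\rho^{-2}$. None of the constants $\bar c,\bar C$ below depends on $C_*$, which is chosen last.

\smallskip

\emph{Step 1: an auxiliary function.} Let $\chi$ be a smooth even probability density supported in $\overline B_{\sqrt\tau r}$, and set
$$
v:=\chi*u-u,\qquad w:=u_r-u.
$$
Both functions are bounded above by $D/2$ in $Z_{R+3\rho}$, and by $Wr^\gamma/2$ outside $Z$. Take a smooth $\zeta:\R^n\to[0,1]$ with $\zeta=0$ in $Z_R$, $\zeta=1$ outside $Z_{R+\rho}$ and second derivatives bounded by $C\rho^{-2}$. Define
$$
V:=Kr^\gamma\zeta+(v_++w_+)\one_{\R^n\setminus Z_{4d}},\qquad \Psi:=v+\tau w-V.
$$
Outside $Z_{R+\rho}$ we have $V\ge v_++w_+$. Therefore
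\begin{equation}\label{PSI}
\Psi\le D\one_{Z_{R+\rho}}\qquad\text{and}\qquad\Psi\le v+\tau D\qquad\text{in }\R^n.
\end{equation}
By \eqref{SUB} and Proposition \ref{TAIL}, for every $A>0$,
\begin{equation}\label{LV}
L_AV\le\bar Cr^\gamma\rho^{-\sigma}|A|^s\qquad\text{in }Z_{R+\rho}.
\end{equation}

We claim that, for some $C_1=C_1(n,\sigma,\beta)$,
\begin{equation}\label{AVERAGE}
P_{r^2I}\Psi\le C_1\tau D\qquad\text{in }\R^n.
\end{equation}
If $z\notin Z_{R+2\rho}$, the first bound in \eqref{PSI} and Chebyshev's inequality give $P_{r^2I}\Psi(z)\le nDr^2\rho^{-2}\le n\tau D$. If $z\in Z_{R+2\rho}$, Lemma \ref{TWOSIDED} applies in $\overline B_r(z)$, and hence
$$
P_{r^2I}v(z)=\frac12\int\delta(P_{r^2I}u,z,y)\chi(y)\,dy\le C\tau D.
$$
The second bound in \eqref{PSI} then gives \eqref{AVERAGE}.

It is enough to prove that
\begin{equation}\label{GOAL}
M:=\sup\Psi\le(C_1+4)\tau D.
\end{equation}
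Indeed, in $Z_R$ we have $V=0$ and, by Lemma \ref{TWOSIDED}, $w\ge-CD$. So \eqref{GOAL} implies $v\le C\tau D$ in $Z_R$, and the lemma follows by letting $\chi$ concentrate at $\pm h$.

\smallskip

\emph{Step 2: the equation at a maximum point.} Suppose that \eqref{GOAL} fails. By \eqref{PSI}, $M$ is attained at some $x_0\in Z_{R+\rho}$. The function
$$
\varphi:=\frac{\chi*u+\tau u_r-V-M}{1+\tau}=u-\frac{M-\Psi}{1+\tau}
$$
is moderate, smooth near $x_0$, and touches $u$ from below there. Set $m:=f(x_0)$. Given $\iota\in(0,\tau D)$, let $A\in\M_k$ be as in Proposition \ref{VISC}(b), so that
\begin{equation}\label{SUPER}
L_A\varphi(x_0)+L_Ag(x_0)\le m+\iota|A|^s,\qquad g:=(u-\varphi-\iota)_+.
\end{equation}

Note that $g\ge(M-\Psi)/2-\tau D$. We bound $L_Ag(x_0)$ from below in two ways. First, for $t\ge r^2/\lambda(A)$ we can write $P_{tA}=P_{tA-r^2I}P_{r^2I}$, and \eqref{AVERAGE} gives $P_{tA}g(x_0)\ge\tau D$. As $g\ge0$ and $g(x_0)=0$, formula \eqref{SUB} yields $L_Ag(x_0)\ge\tau\Lambda\lambda(A)^s$. Second, $g\ge\tau D$ outside the bounded set $Z_{4d}$, so \eqref{POLAR} yields $L_Ag(x_0)\ge\bar c\,\tau D|A|^s$.

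By Proposition \ref{VISC}(a), (ii) and \eqref{LV}, we also have
$$
(1+\tau)L_A\varphi(x_0)\ge(1-c_0\tau)m+\tau L_Au_r(x_0)-\bar Cr^\gamma\rho^{-\sigma}|A|^s.
$$
Multiplying \eqref{SUPER} by $(1+\tau)/\tau$ and inserting these three bounds, we obtain
\begin{equation}\label{BALANCE}
G+\bar cD|A|^s\le c_0m+\frac{\bar Cr^\gamma\rho^{-\sigma}+2\iota}{\tau}\,|A|^s,
\end{equation}
where
$$
G:=L_Au_r(x_0)-m+\tfrac12\Lambda\lambda(A)^s.
$$

\smallskip

\emph{Step 3: a lower bound for $G$.} Let $c_1=c_1(n,\sigma,\beta)\in(0,1)$ be a constant to be fixed shortly, and set $H:=(\Lambda/(c_1m))^{1/s}$. If $C_*$ is large, then so is $H$. By Lemma \ref{ALG}(b) and the intermediate value theorem, there is $\varepsilon>0$ such that $\mu:=\mu(A,\varepsilon)=H\varepsilon$. Together with Lemma \ref{ALG}(c), this gives
\begin{equation}\label{EPS}
\Lambda\varepsilon^s=c_1m\mu^s,\qquad |A|\le CH^k\varepsilon=CH^{k-1}\mu.
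\end{equation}

Lemma \ref{INFLATE} applies with $\omega(t)=CN\min\{t^2r^{\beta-2},t^\beta\}$. Indeed, for $|y|\le r$ this is Lemma \ref{TWOSIDED}, and for $|y|\ge r$ it follows by averaging (iii). Here $J\le C\Lambda$. By \eqref{EPS}, the last term in Lemma \ref{INFLATE} equals
$$
\bar C\rho^{-\sigma}\varepsilon^s\Big(\frac{|A|}{\varepsilon}\Big)^{\frac{\sigma-\gamma}2}
\le\bar C\rho^{-\sigma}\Lambda^{1-\nu}\varepsilon^s\le\Lambda\varepsilon^s,
$$
provided $C_*$ is large. Hence, with $C_2=C_2(n,\sigma,\beta)$ independent of $c_1$,
\begin{equation}\label{STRICT}
L_Au_r(x_0)\ge(1-c_0-C_2c_1)\,m\mu^s.
\end{equation}

By Lemma \ref{ALG}(d), there is $c_2=c_2(n,\sigma)\in(0,1)$ such that $\mu^s-1\ge c_2\mu^s$ whenever $\lambda(A)\le\varepsilon$. We fix $c_1:=c_2/(C_2+1)$ and $c_0:=c_1/8$. If $\lambda(A)\le\varepsilon$, then \eqref{STRICT} gives
$$
G\ge(c_2-c_0-C_2c_1)\,m\mu^s=(c_1-c_0)\,m\mu^s.
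$$
If $\lambda(A)>\varepsilon$, we use instead $L_Au_r(x_0)\ge(1-c_0)m$, which follows from Proposition \ref{VISC}(a) and (ii). By \eqref{EPS} and $\mu\ge1$,
$$
G\ge-c_0m+\tfrac12\Lambda\varepsilon^s\ge\big(\tfrac12c_1-c_0\big)m\mu^s.
$$
In both cases, using \eqref{EPS} once more,
$$
G-c_0m\ge\tfrac14c_1m\mu^s\ge\bar c\,\Lambda^{1-k}|A|^s.
$$

\smallskip

\emph{Step 4: conclusion.} We insert the last bound in \eqref{BALANCE} and divide by $|A|^s$. The matrix $A$ no longer appears, and we may let $\iota\to0$ to get
$$
\Lambda^{1-k}+r^\sigma\Lambda\le\bar C\tau^{-1}\rho^{-\sigma}r^\gamma.
$$
The left-hand side is at least $(\Lambda^{1-k})^{1/k}(r^\sigma\Lambda)^{1-1/k}=r^{\gamma_k}$. Since $\rho\le1$, this contradicts (i) when $C_*$ is large.
\end{proof}

\section{Regularity for variable right-hand sides}\label{S4}

We now state and prove the main result.

\begin{teo}\label{MAINTHM}
Let $2\le k\le n$ and $\sigma\in(0,2)$. Let $f\in C(\Omega)$ be positive, and let $u$ be a viscosity solution of \eqref{MAIN} satisfying {\rm[A1]}.
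\begin{itemize}
\item[(a)] For every $\beta\in[\gamma,\sigma)$, $\beta\ne1$, there is $\eta=\eta(n,\sigma,\beta)>0$ such that, if
\begin{equation}\label{CORDES}
f(z)\ge(1-\eta)f(x)\qquad\text{for }x,z\in Z_{4d},\ |x-z|\le\ell,
\end{equation}
for some $\ell>0$, then
$$
\sup_{x\in Z}\|u\|_{C^\beta(B_d(x))}\le C',
$$
where $C'$ depends only on the data, $\beta$ and $\ell$. In particular, $u\in C^\beta_{loc}(\Omega)$ for all $\beta<\sigma$.
\item[(b)] If $f\in C^\alpha(Z_{4d})$ for some $\alpha\in(0,1)$, there are positive constants $T,\alpha'$ and $C'$, depending only on the data, $\alpha$ and $[f]_{C^\alpha(Z_{4d})}$, such that
$$
\sup_{x\in Z}\|u\|_{C^{\sigma+\alpha'}(B_{d/12}(x))}\le C'.
$$
Moreover, in a neighbourhood of $Z$, equation \eqref{MAIN} holds pointwise and the infimum may be restricted to matrices with $T^{-1}I\le A\le TI$.
\end{itemize}
\end{teo}

For part (a) we iterate Lemma \ref{KEY} with a fixed $\tau$. For part (b) we apply it once more, with $\tau$ a power of $r$, to get a one-sided bound of order larger than $\sigma$. This makes the equation uniformly elliptic, and we can then use the following result of Serra \cite{Se}. It combines his a priori estimate with his existence and uniqueness theorem.

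\begin{teo}[Serra]\label{SERRA}
Given $\sigma\in(0,2)$ and $T\ge1$, there is $\bar\alpha=\bar\alpha(n,\sigma,T)>0$ with the following property. Let $\alpha'\in(0,\bar\alpha)$, with $\sigma+\alpha'$ not an integer. Let $\mathcal K_a$ be even kernels with $T^{-1}\le|y|^{n+\sigma}\mathcal K_a(y)\le T$, and let $\|g_a\|_{C^{\alpha'}(B_1)}\le C_g$. If $w\in C^{\alpha'}(\R^n)$ is a bounded viscosity solution of
$$
\inf_a\left\{\int_{\R^n}\delta(w,x,y)\mathcal K_a(y)\,dy+g_a(x)\right\}=0\quad\text{in }B_1,
$$
then $\|w\|_{C^{\sigma+\alpha'}(B_{1/2})}\le C(n,\sigma,T,\alpha')\big(C_g+\|w\|_{C^{\alpha'}(\R^n)}\big)$, and the equation holds pointwise.
\end{teo}

\begin{proof}[Proof of Theorem \ref{MAINTHM}(a)]
Let $c_0,C_0,C_*$ be as in Lemma \ref{KEY}. Choose $Q\ge1$ with $C_0Q^{\beta-2}\le1/4$, and set
$$
\tau:=Q^{-2},\qquad\eta:=c_0\tau,\qquad\kappa:=\tfrac14\min\{\nu(\sigma-\beta),\gamma-\gamma_k\}.
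$$
Given $h_0>0$, define
$$
h_j:=2^{-j}h_0,\quad r_j:=Qh_j,\quad\rho_j:=r_j^\kappa,\quad R_0:=3d,\quad R_{j+1}:=R_j-3\rho_j.
$$
Fix $h_0$ so small that, for every $j\ge0$, we have $r_j\le\min\{\ell,\rho_j\}$ and $R_j\ge2d$, and the pair $(r_j,\rho_j)$ satisfies condition (i) of Lemma \ref{KEY}. Condition (ii) then follows from \eqref{CORDES}.

We prove by induction that, for a suitable $N\ge C_*$,
\begin{equation}\label{IND}
\delta(u,x,y)\le N\max\{|y|,h_j\}^\beta\qquad\text{for }x\in Z_{R_j},\ y\in\R^n.
\end{equation}
For $j=0$, this follows from the growth bound on $u$, with $N$ depending only on the data, $\beta$ and $h_0$. Assume \eqref{IND} for some $j$. Since $r_j\ge h_j$, Lemma \ref{KEY} applies with $r=r_j$, $\rho=\rho_j$ and $R=R_{j+1}$. For $x\in Z_{R_{j+1}}$ and $|y|\le\sqrt\tau\,r_j=h_j$, it gives
$$
\delta(u,x,y)\le C_0Q^{\beta-2}Nh_j^\beta\le Nh_{j+1}^\beta.
$$
For $|y|>h_j$ there is nothing new to prove. So \eqref{IND} holds for $j+1$.

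Letting $j\to\infty$, we obtain
\begin{equation}\label{BETA}
\delta(u,x,y)\le N|y|^\beta\qquad\text{for }x\in Z_{2d},\ y\in\R^n.
\end{equation}
By Lemma \ref{TWOSIDED}, $|u_r-u|+r^2|D^2u_r|\le CNr^\beta$ in $Z_{2d}$ for all $r\le d$. Taking $r=|y|$, we find $|\delta(u,x,y)|\le CN|y|^\beta$ whenever $|y|\le d$ and the segment $[x-y,x+y]$ lies in $Z_{2d}$. The estimate now follows from the characterization of H\"older spaces by second differences. Finally, \eqref{CORDES} always holds for some $\ell$, since $f$ is continuous and positive, and $Z$ can be enlarged at will.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINTHM}(b)]
In this proof, $\bar c$ and $\bar C$ may also depend on $\alpha$ and $[f]_{C^\alpha(Z_{4d})}$.

\smallskip

\emph{Step 1: a one-sided bound beyond the order of the equation.} Set $\kappa:=\frac12\min\{\alpha,\gamma-\gamma_k\}$. Choose $\beta\in[\gamma,\sigma)$, $\beta\neq1$, with $\sigma-\beta<\kappa(2-\sigma)/2$. Then
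$$
\beta':=\frac{\beta+\kappa}{1+\kappa/2}\in(\sigma,2).
$$
By \eqref{BETA}, Lemma \ref{KEY} applies with $R=d$, $\rho=d/3$ and $\tau=r^\kappa$, for every $r\le\bar c$. It gives $\delta(u,x,y)\le C_0Nr^{\beta+\kappa}$ for $x\in Z_d$ and $|y|=r^{1+\kappa/2}$. Using the growth bound for the remaining values of $y$, we conclude that
\begin{equation}\label{BEYOND}
\delta(u,x,y)\le\omega(|y|):=\bar C\min\{|y|^{\beta'},|y|^\gamma\}\qquad\text{for }x\in Z_d,\ y\in\R^n.
\end{equation}

\smallskip

\emph{Step 2: uniform ellipticity.} For $r\le d/3$, the function $u_r$ satisfies \eqref{BEYOND} in $Z_{2d/3}$. We apply Lemma \ref{INFLATE} with $R=0$, $\rho=d/3$ and $\varepsilon=\theta^2|A|$, where $\theta\in(0,1)$. By Lemma \ref{ALG}(c),
$$
L_Au_r\ge\big(\bar c\,\theta^{\gamma_k}-\bar C\theta^\gamma\big)|A|^s\qquad\text{in }Z_{d/3}.
$$
Since $\gamma>\gamma_k$, we can fix $\theta$ so that the factor in brackets is a positive constant $2c_3$. We let $r\to0$ by Fatou's lemma, using the integrable majorant $\omega$, and obtain
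\begin{equation}\label{COERCIVE}
L_Au(x)\ge2c_3|A|^s\qquad\text{for }x\in Z_{d/3},\ A\in\M_k.
\end{equation}

Let $\M':=\{A\in\M_k:\ c_3|A|^s\le K+1\}$. By Lemma \ref{ALG}(a), its elements satisfy $T^{-1}I\le A\le TI$ for a suitable $T$. We claim that $u$ is a viscosity solution of
\begin{equation}\label{TRUNC}
\inf_{A\in\M'}L_Au=f
\end{equation}
in the interior of $Z_{d/3}$. Only the supersolution property needs proof. Let $\varphi$ be a test function touching $u$ from below at $x_0$ in a neighbourhood $U$, and let $U'=B_t(x_0)\subset U$, with $t\le1$. By \eqref{BEYOND},
$$
\delta(u,x_0,y)-\delta(\varphi^{U'},x_0,y)\le C_\varphi|y|^{\beta'}\one_{\{|y|<t\}}.
$$
If $t$ is small, \eqref{SUB} and \eqref{COERCIVE} show that $L_A\varphi^{U'}(x_0)\ge c_3|A|^s$ for all $A\in\M_k$. As $\F_k[\varphi^{U'}](x_0)\le f(x_0)\le K$, the matrices outside $\M'$ play no role in this infimum. Since $\varphi^U\le\varphi^{U'}$, with equality at $x_0$, the claim follows.

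\smallskip

\emph{Step 3: conclusion.} Let $x\in Z$, and take $\zeta\in C_c^\infty(B_{d/3}(x))$ equal to $1$ in $B_{d/4}(x)$. By part (a), $\|\zeta u\|_{C^\beta(\R^n)}\le\bar C$. By \eqref{TRUNC},
$$
\inf_{A\in\M'}\{L_A(\zeta u)+g_A\}=0\quad\text{in }B_{d/6}(x),\qquad g_A:=L_A((1-\zeta)u)-f,
$$
in the viscosity sense. For $A\in\M'$, the kernels are uniformly comparable to $|y|^{-n-\sigma}$ and their gradients are bounded by $\bar C|y|^{-n-\sigma-1}$. Hence $\|g_A\|_{C^\alpha(B_{d/6}(x))}\le\bar C$. Theorem \ref{SERRA}, rescaled and with $\alpha'\le\min\{\alpha,\beta\}$ small, gives the estimate and shows that \eqref{TRUNC} holds pointwise. By \eqref{COERCIVE}, so does \eqref{MAIN}.
\end{proof}

For the global problem studied in \cite{CC,Wu}, assumption [A1] is inherited from the datum.

\begin{cor}
Let $\gamma\in(\gamma_k,\sigma)$, and let $\phi$ be locally H\"older continuous, with
$$
|\phi(x)|\le K(1+|x|)^\gamma,\qquad\delta(\phi,x,h)\le K|h|^\gamma\qquad\text{for all }x,h\in\R^n.
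$$
Let $u$ be a viscosity solution of $\F_k[u]=u-\phi$ in $\R^n$ such that $u-\phi\to0$ at infinity. Then $u$ is a classical solution in $\{u>\phi\}$.
\end{cor}

\begin{proof}
Set $f=u-\phi$, and let $\chi$ be a smooth even probability density supported in $\overline B_r$. Then
$$
\chi*u-u\le\tfrac12Kr^\gamma+\chi*f-f.
$$
Suppose that $M:=\sup(\chi*u-u)>Kr^\gamma/2$. Then $M$ is attained at a point $x_0$ where $\chi*f>f$. The function $\varphi=\chi*u-M$ touches $u$ from below at $x_0$, and $u-\varphi$ is bounded below by a positive constant outside a large ball. Proposition \ref{VISC} and \eqref{POLAR} give, for every small $\iota$, a matrix $A$ with
$$
\chi*f(x_0)+c'|A|^s\le f(x_0)+\iota|A|^s,
$$
where $c'>0$ does not depend on $\iota$. This is impossible for $\iota<c'$. Letting $\chi$ concentrate at $\pm h$, with $|h|=r$, we get $\delta(u,x,h)\le K|h|^\gamma$. Thus [A1] holds in $\Omega=\{u>\phi\}$. By Theorem \ref{MAINTHM}(a), $f$ is locally H\"older continuous there, and part (b) applies.
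\end{proof}

\section{A singular solution}\label{S5}

We finally show that $\gamma=\gamma_k$ cannot be allowed in [A1]. The ansatz is modelled on those of \cite{Po,U2}. Write $x=(x',x_k,x'')\in\R^{k-1}\times\R\times\R^{n-k}$.

\begin{teo}\label{EXAMPLE}
Let $2\le k\le n$ and $\sigma\in(0,2)$. There exist a Lipschitz function $f>0$ on $\overline B_1$ and a viscosity solution $u$ of $\F_k[u]=f$ in $B_1$ such that
$$
|u(x)|\le C(1+|x|)^{\gamma_k},\qquad|\delta(u,x,h)|\le C|h|^{\gamma_k}\qquad\text{for all }x,h\in\R^n,
$$
and $u(x)=|x'|^{\gamma_k}$ in $B_1$.
\end{teo}

\begin{proof}
In this proof $\gamma:=\gamma_k$. Since $\sigma<2\le k$, we have $\max\{0,\sigma-1\}<\gamma<\sigma$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ in $[0,1]$ and to $0$ in $[2,\infty)$. Let $\chi\in C_c^\infty((2,3))$ be nonnegative and not identically zero. For $\varrho\in[0,1]$, set
$$
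u^\varrho(x):=|x'|^\gamma\big(1+\zeta(\varrho|x'|)\chi(x_k)\big),\qquad u:=u^1.
$$
The stated bounds hold for $|x'|^\gamma$, and also for its product with a smooth compactly supported function of $(x',x_k)$. Hence they hold for $u$.

\smallskip

\emph{Step 1: positivity along lines.} We first work in $\R^k$. Let $p_t:=(e_1,t)$, where $e_1$ is the first coordinate vector of $\R^{k-1}$. We claim that
\begin{equation}\label{LINES}
\int_0^\infty\frac{\delta(u^\varrho,p_t,re)}{r^{1+\sigma}}\,dr\ge c>0\qquad\text{for }\varrho\in[0,1],\ |t|\le1,\ |e|=1.
\end{equation}
The substitution $y\mapsto1/y$ in $\{|y|>1\}$ shows that
$$
I_\gamma:=\mathrm{p.v.}\!\int_\R\frac{|y|^\gamma-1}{|y-1|^{1+\sigma}}\,dy
=\int_{-1}^1\frac{(1-|y|^\gamma)(|y|^{\sigma-1-\gamma}-1)}{(1-y)^{1+\sigma}}\,dy>0.
$$
For $r\neq0$ we have $|e_1+re'|\ge|1+r\,e'\cdot e_1|$, with strict inequality unless $e'$ is parallel to $e_1$. So the contribution of $|x'|^\gamma$ to \eqref{LINES} is at least $I_\gamma|e'\cdot e_1|^\sigma$, and it is positive whenever $e'\ne0$. It is continuous in $e$ and vanishes if $e'=0$.

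The remaining part of $u^\varrho$ is nonnegative and vanishes near $p_t$. Its contribution is smallest for $\varrho=1$. In that case it is nonnegative, lower semicontinuous in $(t,e)$ by Fatou's lemma, and positive if $e'=0$. The claim follows by compactness.

By \eqref{SUB} and \eqref{LINES}, $L_Au^\varrho(p_t)\ge c|A|^s$ for all positive $k\times k$ matrices $A$. Since $L_Iu^\varrho(p_t)$ is bounded, the infimum
$$
F(\varrho,t):=\inf\big\{L_Au^\varrho(p_t):\ A>0,\ \det A=k^{-k}\big\}
$$
is positive and can be restricted to a compact set of positive matrices that does not depend on $(\varrho,t)$. For $A$ in this set, only the part of $u^\varrho$ containing $\chi$ makes $L_Au^\varrho(p_t)$ depend on $(\varrho,t)$. By \eqref{LA}, the derivatives in $\varrho$ and $t$ are bounded by
$$
C\int_{\R^{k-1}}(1+|z'|)^{\gamma+1-k-\sigma}dz'<\infty.
$$
Thus $F$ is Lipschitz and positive on $[0,1]\times[-1,1]$. We define $f(x):=F(|x'|,x_k)$.

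\smallskip

\emph{Step 2: the equation where $x'\ne0$.} Assume first that $n=k$. Let $x\in B_1$ with $\varrho=|x'|>0$. After a rotation in $x'$, we may assume that $x'=\varrho e_1$. If $S(z',z_k):=(\varrho z',z_k)$, then $u\circ S=\varrho^\gamma u^\varrho$, and so, by \eqref{SUB},
$$
L_{SAS}u(x)=\varrho^\gamma L_Au^\varrho(p_{x_k})>0.
$$
The map $A\mapsto\varrho^{-2(k-1)/k}SAS$ is a bijection of $\M_k$, and $\varrho^{-2s(k-1)/k}=\varrho^{-\gamma}$. It follows that $\F_k[u](x)=F(\varrho,x_k)=f(x)$.

Now let $n>k$. By \eqref{SUB}, $L_Au$ is the $k$-dimensional operator $L_{A'}$ applied to $u$, where $A'$ is the upper left $k\times k$ block of $A$. If $B'>0$ and $\det B'=1$, then $B=\operatorname{diag}(B',0)$ lies in $\Gamma_k$, $S_k(B)=1$, and
\begin{equation}\label{BLOCK}
D(S_k^{1/k})(B)=\frac1k\operatorname{diag}\big((B')^{-1},\ \tr((B')^{-1})\,I_{n-k}\big)\in\M_k.
\end{equation}
So every $A'>0$ with $\det A'=k^{-k}$ occurs as such a block. Conversely, if $A\in\M_k$, then $\tr(A'B')\ge1$ for all these $B'$, which means that $\det A'\ge k^{-k}$. Since $L_{A'}u(x)$ is positive and $s$-homogeneous in $A'$, we again obtain $\F_k[u](x)=f(x)$. As $u$ is smooth near $x$, both viscosity inequalities hold at $x$.

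\smallskip

\emph{Step 3: the equation where $x'=0$.} Let $x_0\in B_1$ with $x_0'=0$. No $C^2$ function touches $u$ from above at $x_0$, because $\gamma<2$. Let $\varphi$ be a test function touching $u$ from below at $x_0$ in a neighbourhood $U$. Take $\vartheta\in C_c(U)$, with values in $[0,1]$ and equal to $1$ near $x_0$, and set $w:=u-\vartheta(u-\varphi)$. Then $w\ge\varphi^U$, with equality at $x_0$. Moreover, $w$ is continuous, moderate and of class $C^2$ near $x_0$, so $L_Aw(x_0)$ is continuous on $\{A\ge0\}$.

On the subspace $\{x'=0\}$ we have $u=0$. There $w\le0=w(x_0)$, with strict inequality in a punctured neighbourhood of $x_0$. Hence $L_\Pi w(x_0)<0$, where $\Pi$ is the orthogonal projection onto that subspace. Taking $B'=\operatorname{diag}(j,\dots,j,j^{1-k})$ in \eqref{BLOCK}, we obtain $A_j\in\M_k$ with $kj^{1-k}A_j\to\Pi$. Therefore, for large $j$,
$$
\F_k[\varphi^U](x_0)\le L_{A_j}w(x_0)<0<f(x_0),
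$$
and the proof is complete.
\end{proof}

\end{document}
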